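\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quantization of Gelfand-Cetlin and Jeffrey-Weitsman polarizations]{Geometric Quantization of the Gelfand-Cetlin and Jeffrey-Weitsman polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether \'Sniatycki's theorem, which identifies Kostant's sheaf cohomology with a count of Bohr-Sommerfeld fibres, extends to the Gelfand-Cetlin polarization of a flag manifold and to the Jeffrey-Weitsman polarization of the moduli space of flat $SU(2)$-connections. It extends to neither. On an integral coadjoint orbit of $U(n)$ other than a point or a projective space, the cohomology is zero or infinite dimensional, and it is infinite dimensional as soon as one regular fibre is Bohr-Sommerfeld. On the moduli space it is infinite dimensional in genus at least $3$ and level at least $4$, for every pants decomposition.

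We also prove a corrected form of the theorem for all Gelfand-Cetlin systems of $U(n)$: the Hausdorff quotient of the cohomology is concentrated in the middle degree, with one generator for each regular Bohr-Sommerfeld fibre. The full cohomology is computed for the flag manifold of $\C^3$ and for the Grassmannian of planes in $\C^4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Geometric Quantization builds a vector space out of a symplectic manifold, a prequantum line bundle and a polarization. One of its guiding principles is that the result should not depend on the last of these choices. For a K\"ahler polarization the space consists of holomorphic sections. For a real polarization with compact leaves there are no smooth global polarized sections, and Kostant proposed to use instead all the cohomology groups of the sheaf $\SJ$ of sections that are flat along the leaves.

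A leaf is called Bohr-Sommerfeld when the line bundle has trivial holonomy on it. In the absence of singularities these leaves determine Kostant's groups \cite{Sn}.

\begin{theorem}[\'Sniatycki]\label{thm:sn}
Let a compact prequantized manifold $M^{2m}$ be polarized by a Lagrangian torus bundle. Then $H^q(M,\SJ)=0$ for $q\neq m$, and $H^m(M,\SJ)$ has one generator for each Bohr-Sommerfeld fibre.
\end{theorem}

This theorem is the motivation for two well-known tests of the independence of polarization. Guillemin and Sternberg \cite{GS} polarized the coadjoint orbits of $U(n)$ by the Gelfand-Cetlin system, and found that the number of integral fibres is the dimension of the corresponding irreducible representation. Jeffrey and Weitsman \cite{JW} polarized the moduli space of flat $SU(2)$-connections on a surface by Goldman's functions, and found that the number of integral fibres is the Verlinde number.

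Both polarizations are singular, so Theorem \ref{thm:sn} applies to neither. As Hamilton points out in \cite{Ha}, the count of fibres was adopted in these cases by analogy. This leaves the problem of finding out what Kostant's groups are in the two examples. Hamilton solved the corresponding problem for toric singularities.

\begin{theorem}[Hamilton]\label{thm:ha}
Let a compact prequantized manifold $M^{2m}$ be polarized by a locally toric singular Lagrangian fibration. Then $H^q(M,\SJ)=0$ for $q\neq m$, and $H^m(M,\SJ)$ has one generator for each regular Bohr-Sommerfeld fibre.
\end{theorem}

The other non-degenerate singularities have been studied by Hamilton and Miranda \cite{HM}, by Solha \cite{So} and by Miranda, Presas and Solha \cite{MPS}. Hyperbolic and focus-focus points can make the cohomology infinite dimensional. These results do not cover the two examples above, whose singularities are degenerate. Already on the flag manifold of $\C^3$ one Gelfand-Cetlin fibre is a Lagrangian $3$-sphere. The geometry of such fibres is described in \cite{NNU,BMZ,CKO}, and Hamilton and Konno \cite{HK} obtained the Gelfand-Cetlin polarization as a limit of K\"ahler ones. As far as we know, the cohomology of $\SJ$ has not been computed for any non-toric case of either example.

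In this article we show that \'Sniatycki's theorem fails in both examples, whether or not the singular fibres are counted. Apart from points and projective spaces, the Gelfand-Cetlin quantization of a coadjoint orbit of $U(n)$ is never a non-zero finite dimensional space, so it is never the expected representation (Theorem \ref{thm:gc}). The Jeffrey-Weitsman quantization is infinite dimensional in genus $g\geq3$ and level $\ell\geq4$ (Theorem \ref{thm:jw}).

For Gelfand-Cetlin systems we also identify what survives. The cohomology has a natural topology, and the whole contribution of the singular fibres lies in the closure of zero. After dividing by that closure, the conclusion of Theorem \ref{thm:ha} holds for every integral orbit of $U(n)$.

The proofs use neither a Poincar\'e lemma nor a symplectic normal form at the singular fibres. The extra classes come from fibres that are swept out by an interval of torus orbits, with a circle collapsing at each end. Flat sections have to vanish near the two ends. We are left with the compactly supported cohomology of the open interval, with coefficients in a space of germs of functions.

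\vspace{5mm}
{\bf Organization of this paper:}
\vspace{5mm}

Section 2 contains the definitions. In Section 3 we reduce the computation to single fibres and calculate the contribution of the fibres just described. Section 4 treats the Gelfand-Cetlin system on an arbitrary orbit, and Section 5 gives the complete answer for two families of orbits. Section 6 deals with the moduli space of flat connections.

\section{Geometric Quantization of singular real polarizations}

Let $(M^{2m},\omega)$ be a symplectic manifold and let $L$ be a Hermitian line bundle on $M$ with a connection $\nabla$ of curvature $-2\pi i\omega$. Hamiltonian vector fields are defined by $\iota_{X_f}\omega=-df$, and the circle is $\R/\Z$. We use no metaplectic correction.

\begin{definition}
A singular real polarization is a continuous map $\Phi:M\to\R^m$, together with an open set $\Delta^\circ\subset\R^m$, such that $M^{\reg}=\Phi^{-1}(\Delta^\circ)$ is dense and $\Phi:M^{\reg}\to\Delta^\circ$ is a smooth bundle of Lagrangian tori. These tori are the regular fibres.
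\end{definition}

A set is \emph{saturated} if it is a union of fibres. A \emph{basic function} is a smooth function on a saturated open set that is constant on fibres. A smooth local section of $L$ is \emph{flat} if it is parallel along the regular fibres, and $\SJ$ denotes the sheaf of flat sections. If $f$ is real and basic, then $X_f$ is tangent to the regular fibres. By density, basic functions Poisson commute and $\nabla_{X_f}s=0$ for every flat section $s$.

\begin{definition}
The Geometric Quantization of $(M,\Phi)$ is $\SQ(M)=\bigoplus_q H^q(M,\SJ)$.
\end{definition}

Suppose that $M$ is compact. Then $H^q(M,\SJ)$ is the direct limit of the \v Cech groups of the finite open covers of $M$. The cocycles of each cover form a Fr\'echet space under $C^\infty$ convergence on compact sets. We give $H^q(M,\SJ)$ the finest locally convex topology for which all the maps from these spaces of cocycles are continuous.

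\begin{definition}
The reduced cohomology $\overline H{}^q(M,\SJ)$ is the quotient of $H^q(M,\SJ)$ by the closure of zero.
\end{definition}

For a subset $A\subset M$ we write $H^q(A,\SJ)$ for the cohomology of the restricted sheaf, whose stalks are the full stalks $\SJ_x$, $x\in A$. If $A$ is compact, this is the direct limit of $H^q(V,\SJ)$ over the neighbourhoods $V$ of $A$. We refer to \cite{Br} for this and the other general facts about sheaves that we use.

We denote by $\SE_d$ the space of germs at $0\in\R^d$ of smooth complex functions vanishing to infinite order at $0$, and we put $\SE=\SE_1$. We also fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$.

\section{Computation tools for singular fibres}

\subsection{Localization to fibres}

\begin{lemma}\label{lem:loc}\
\begin{enumerate}
\item If a compact fibre $K$ is the zero set of a basic function $g\geq0$, then the restriction $H^q(M,\SJ)\to H^q(K,\SJ)$ is onto.
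\item Suppose that $M$ is compact and that global basic functions separate the fibres. Then a class in $H^q(M,\SJ)$ that vanishes on every fibre is zero, and the restriction to any finite union of fibres is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent a given class on an open neighbourhood $V$ of $K$ that is relatively compact in the domain of $g$. For small $\epsilon$ the function $\chi(g/\epsilon)|_V$ has compact support $A\subset V$. If $i:A\to M$ is the inclusion, multiplication by this function defines a morphism $i_*(\SJ|_A)\to\SJ$ which is the identity near $K$. The composition $H^q(V,\SJ)\to H^q(A,\SJ)\to H^q(M,\SJ)$ provides the extension.

(2) Composing finitely many global basic functions with smooth functions, we obtain partitions of unity on $\Phi(M)$ whose pull-backs are basic. Hence the sheaves $R^q\Phi_*\SJ$ are fine. The Leray spectral sequence identifies $H^q(M,\SJ)$ with the global sections of $R^q\Phi_*\SJ$. Since $\Phi$ is proper, the stalks of this sheaf are the cohomology groups of the fibres, and both claims follow.
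\end{proof}

\subsection{Torus actions}

Let $\mu_1,\dots,\mu_r$ be real basic functions on a connected saturated open set, and suppose that they generate an action of $T=\R^r/\Z^r$. By Stokes' theorem, the holonomy of $L$ along the time-one trajectories of $X_{\mu_j}$ is the function
\begin{equation}\label{eq:hol}
\tau_j=c_j\,e^{2\pi i\mu_j},
\end{equation}
where $c_j$ is a constant.

The first part of the next lemma is Hamilton's observation on elliptic points \cite{Ha}; see \cite{So} for a systematic use of circle actions. The second is a version at the level of stalks of the Mayer-Vietoris computation over a circle in \cite[Section 4]{MP}.

\begin{lemma}\label{lem:torus}\
\begin{enumerate}
\item If $x$ is fixed by a circle in $T$ that acts non-trivially near $x$, then $\SJ_x=0$.
\item Let $O$ be a free orbit through $x$, with $\mu(x)=0$. If $L$ has non-trivial holonomy on $O$, then $H^*(O,\SJ)=0$. Otherwise $H^*(O,\SJ)$ is the cohomology of the Koszul complex of $\mu_1,\dots,\mu_r$ acting on $\SJ_x$. In particular, in that case $H^r(O,\SJ)=\SJ_x/\sum_j\mu_j\SJ_x$.
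\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ generate the circle, with $f(x)=0$. A flat section $s$ on an invariant ball around $x$ is parallel along the orbits, so $(e^{2\pi if}-1)s=0$. The action is linearizable and non-trivial, hence $df\neq0$ on a dense subset of the ball. Therefore $s=0$.

(2) The connection is flat on each regular fibre, and the flows of the $X_{\mu_j}$ preserve these fibres. So parallel transport along the flows takes flat sections to flat sections. For short times it does not change a given flat section. Thus $\SJ|_O$ is locally constant, with stalk $\SJ_x$ and monodromies $\tau_j$.

Covering a circle by two arcs, one sees that the cohomology of a local system with monodromy $\tau$ is computed by the two-term complex $\tau-1$. On a product of $r$ circles we get the Koszul complex of $\tau_1-1,\dots,\tau_r-1$. If some $c_j\neq1$, then $\tau_j-1$ is invertible on $\SJ_x$ and this complex is exact. If all $c_j=1$, each $\tau_j-1$ is $\mu_j$ times an invertible germ.
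\end{proof}

We recover the local form of Theorem \ref{thm:sn}.

\begin{corollary}\label{cor:reg}
Let $F$ be a regular fibre. Then $H^q(F,\SJ)=0$ unless $q=m$ and $F$ is Bohr-Sommerfeld, in which case $H^m(F,\SJ)=\C$. If $M$ is compact, the restriction $H^m(M,\SJ)\to H^m(F,\SJ)$ is continuous.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:torus} to action coordinates centred at $F$. The stalk $\SJ_x$ is the space of germs of smooth functions of $\mu_1,\dots,\mu_m$. By Hadamard's lemma the $\mu_j$ form a regular sequence on it, with quotient $\C$.

In the Bohr-Sommerfeld case, the resulting isomorphism $H^m(F,\SJ)\to H^m(F,\C)$ takes the values of sections on $F$. Choose a triangulation of $F$ subordinate to a given cover. The image of a cocycle is then a finite linear combination of values of its components, and this is continuous.
\end{proof}

\subsection{Spindles}

We now isolate the degenerate fibres that appear in both applications.

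\begin{definition}\label{def:spindle}
A compact fibre $K$ is a spindle if there are real basic functions $\mu=(\mu_1,\dots,\mu_{m-1})$ and $h$, on a connected saturated open neighbourhood $U$ of $K$, such that:
\begin{enumerate}
\item[(S1)] $h\geq0$ and $K=\{\mu=0,\ h=0\}$.
\item[(S2)] $\mu$ generates an effective action of $T=\R^{m-1}/\Z^{m-1}$, and $K/T$ is homeomorphic to $[0,1]$. The stabilizers have positive dimension over $0$ and $1$, and they are finite on the part $K^\circ$ of $K$ lying over $(0,1)$.
\item[(S3)] Through every point of $K^\circ$ there is a smooth curve in $\mu^{-1}(0)$ along which $h$ has non-zero second derivative at that point.
\end{enumerate}
The spindle is integral if $L$ has trivial holonomy on the $T$-orbits in $\mu^{-1}(0)$.
\end{definition}

By \eqref{eq:hol}, integrality can be tested on any one orbit in $\mu^{-1}(0)$. The simplest spindle is the zero section of $T^*S^2$, where $\mu$ is an angular momentum and $h$ is the kinetic energy.

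\begin{theorem}\label{thm:spindle}
Let $K$ be a spindle.
\begin{enumerate}
\item If $K$ is not integral, then $H^*(K,\SJ)=0$.
\item If $K$ is integral, then $H^m(K,\SJ)$ and $H^m(M,\SJ)$ are infinite dimensional.
\item If $K$ is integral and all flat sections vanish to infinite order along $K$, then $H^m(K,\SJ)\cong\SE$ and $H^q(K,\SJ)=0$ for $q\neq m$.
\end{enumerate}
\end{theorem}

We need two lemmas. Put $Z=\mu^{-1}(0)$. Near $K^\circ$ the action is locally free, so $Z$ is a manifold of dimension $m+1$ there.

\begin{lemma}\label{lem:slice}
The torus $T$ acts freely on $K^\circ$. Near each point of $K^\circ/T$ the surface $Z/T$ has coordinates $(t,p)$ in which $h=p^2$.
\end{lemma}

\begin{proof}
Let $x\in K^\circ$ have stabilizer $\Gamma$, and let $S\subset Z$ be a slice at $x$. It is a disc on which $\Gamma$ acts linearly, preserving the area form $\omega|_S$. The Hessian of $h|_S$ at $x$ is semidefinite, and it is non-zero by (S3). It is not definite, because the orbit of $x$ is not isolated in $K/T$. So it has rank one, and $\Gamma$ preserves its kernel. Hence $\Gamma$ acts on $S$ by $\pm1$.

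Take linear coordinates $(t,y)$ on $S$ such that the kernel is the $t$-axis. Near $x$ the zeros of $h|_S$ lie on the smooth invariant curve $\gamma=\{\partial h/\partial y=0\}$. Thus an open interval of $K/T$ around the orbit of $x$ embeds in $\gamma/\Gamma$. If some element of $\Gamma$ acted by $-1$, then $x$ would be an end point of $\gamma/\Gamma$, which is impossible. So $\Gamma$ acts trivially on $S$, and $h$ vanishes on all of $\gamma$ near $x$. Since $\partial^2h/\partial y^2>0$, we can write $h=p^2$ with $(t,p)$ a system of coordinates.

Finally, $\Gamma$ acts trivially on $T_xZ$, and also on $T_xM/T_xZ$ because $\mu$ is invariant. Being finite, it acts trivially near $x$, and so on the connected set $U$. The action is effective, hence $\Gamma$ is trivial.
\end{proof}

In particular $K^\circ\cong T\times(0,1)$. Fix $x\in K^\circ$ and a frame $e$ of $L$ near $x$. Extend $(t,p)$ to coordinates $(\theta,t,\mu,p)$ centred at $x$, with $X_{\mu_j}=\partial/\partial\theta_j$. The function $h$ is independent of $\theta$ and vanishes to second order on $K=\{\mu=p=0\}$. It follows that $h=p^2+O(|\mu||p|+|\mu|^2)$, and therefore near $x$
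\begin{equation}\label{eq:comp}
A^{-1}(|\mu|^2+p^2)\leq|\mu|^2+h\leq A(|\mu|^2+p^2)
\end{equation}
for some constant $A$.

Let $\SJ_x^\delta\subset\SJ_x$ consist of the germs supported in the cone $C_\delta=\{|\mu|\leq\delta\sqrt h\}$. Let $\SE_m^\delta\subset\SE_m$ consist of the germs $f(\mu,r)$ supported in $\{|\mu|\leq\delta|r|\}$.

\begin{lemma}\label{lem:cone}
For small $\delta>0$ there is an isomorphism $\SE_m^\delta\to\SJ_x^\delta$ commuting with multiplication by the $\mu_j$. The section corresponding to $f$ equals $f(0,p)\,e$ on the line $\{\theta=0,\ t=0,\ \mu=0\}$.
\end{lemma}

\begin{proof}
Consider the blow-up map $\sigma(\theta,t,\nu,p)=(\theta,t,p\nu,p)$, with $\nu\in\R^{m-1}$. We have $h\circ\sigma=p^2H(t,\nu,p)$, where $H$ is smooth and $H(t,0,p)=1$. Set
$$r=p\sqrt H,\qquad u=\nu/\sqrt H,\qquad\text{so that}\qquad\mu=ru,\qquad h=r^2.$$
Then $(\theta,t,u,r)$ are coordinates near the origin. Let $W$ be a small box in these coordinates, foliated by the plaques on which $u$ and $r$ are constant.

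The map $\sigma$ is a diffeomorphism from $W\setminus\{r=0\}$ onto an open subset of $M$. There the commuting functions $\mu,h$ are independent, and the plaques are the components of their level sets. So these plaques are Lagrangian and are spanned by the $X_{\mu_j}$ and $X_h$. By continuity, $\sigma^*\nabla$ is flat along all the plaques of $W$.

By \eqref{eq:comp}, for small $\delta$ we have $|\mu|\leq2\delta\sqrt A\,|p|$ on $C_\delta$. Hence near $x$ the set $C_\delta\setminus K$ lies in $\sigma(W)$, where it is given by $|u|\leq\delta$ and $r\neq0$. The same inequality shows that $K$ lies in the closure of the complement of $C_\delta$. So a smooth section supported in $C_\delta$ vanishes to infinite order along $K$, and its pull-back vanishes to infinite order along $r=0$. Conversely, the derivatives of $\sigma^{-1}$ are bounded by powers of $1/|r|$. So a smooth section on $W$ that is supported in $|u|\leq\delta$ and vanishes to infinite order along $r=0$ descends to a smooth section near $x$, supported in $C_\delta$.

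Given $f\in\SE_m^\delta$, take the section $f(ru,r)\,\sigma^*e$ on $\{\theta=0,\ t=0\}$ and extend it by parallel transport along the plaques. It descends to a smooth section near $x$. This section is flat, because every fibre lies in a level set of $(\mu,h)$.

Conversely, the pull-back of an element of $\SJ_x^\delta$ is parallel along the plaques. It is determined by its restriction $g(u,r)\,\sigma^*e$ to $\{\theta=0,\ t=0\}$, and it comes from the germ $f(\mu,r)=g(\mu/r,r)$, which belongs to $\SE_m^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spindle}]
By (S2) and Lemma \ref{lem:torus}, the stalks of $\SJ$ vanish on $K\setminus K^\circ$. Hence
$$H^q(K,\SJ)=H^q_c(K^\circ,\SJ).$$
Let $\kappa:K^\circ\to(0,1)$ be the quotient map. It is proper, so the stalks of $R^q\kappa_*\SJ$ are the groups $H^q(O,\SJ)$ of the orbits. If $K$ is not integral they all vanish, and (1) follows. From now on $K$ is integral.

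(2) The coordinate $p$ is $T$-invariant, and $h$ determines it up to sign. So its level sets define a regular foliation of $Z$ near $K^\circ$, with Lagrangian leaves. Let $\underline\SG$ be the sheaf on $K^\circ$ of germs of smooth sections of $L|_Z$ that are parallel along these leaves. It is locally constant, and its stalk is the space $\SG$ of germs of smooth functions of $p$. The fundamental group of $K^\circ$ is that of an orbit, and $K$ is integral, so $\underline\SG$ is constant. The sections vanishing to infinite order along $K^\circ$ form a constant subsheaf $\underline\SE$ with stalk $\SE$.

Restricting sections to $Z$ gives a morphism $\SJ|_{K^\circ}\to\underline\SG$. Let $\mathcal I$ be its image. If $f_0\in\SE$, then $\chi(|\mu|^2/\delta^2r^2)f_0(r)$ belongs to $\SE_m^\delta$. So Lemma \ref{lem:cone} gives $\underline\SE\subset\mathcal I\subset\underline\SG$. The composition
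$$\SE=H^m_c(K^\circ,\underline\SE)\longrightarrow H^m_c(K^\circ,\mathcal I)\longrightarrow H^m_c(K^\circ,\underline\SG)=\SG$$
is the inclusion, hence $H^m_c(K^\circ,\mathcal I)$ is infinite dimensional. On the $m$-manifold $K^\circ$ the functor $H_c^{m+1}$ vanishes, so $H^m_c(K^\circ,\SJ)$ maps onto $H^m_c(K^\circ,\mathcal I)$. This proves the claim for $K$. The claim for $M$ follows from Lemma \ref{lem:loc}, with $g=|\mu|^2+h$.

(3) We compute the Koszul cohomology of $\SJ_x$ for $x\in K^\circ$. Outside $K$ define
$$\beta=\chi\left(\frac{|\mu|^2}{\delta^2h}\right),\qquad a_j=\frac{(1-\beta)\mu_j}{|\mu|^2},$$
with $\beta=0$ where $h=0$ and $a_j=0$ where $\mu=0$. These are smooth functions of $(\mu,h)$. By \eqref{eq:comp}, their derivatives are bounded near $x$ by negative powers of the distance to $K$. Under our hypothesis they therefore act on $\SJ_x$, and they preserve $\SJ_x^\delta$.

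On $\SJ_x/\SJ_x^\delta$ the function $\beta$ acts as zero, so $\sum_ja_j\mu_j=1$ there and the Koszul complex is exact. The same argument, with $h=r^2$, applies to $\SE_m/\SE_m^\delta$. Consequently the maps
$$\SJ_x\longleftarrow\SJ_x^\delta\cong\SE_m^\delta\longrightarrow\SE_m$$
induce isomorphisms in Koszul cohomology. By Hadamard's lemma, $\mu_1,\dots,\mu_{m-1}$ is a regular sequence on $\SE_m$, and setting $\mu=0$ identifies the quotient with $\SE$.

By Lemma \ref{lem:torus} we conclude that $R^q\kappa_*\SJ=0$ for $q\neq m-1$. Moreover $\mathcal I=\underline\SE$, and the morphism $\SJ|_{K^\circ}\to\underline\SE$ identifies $R^{m-1}\kappa_*\SJ$ with the constant sheaf $\SE$ on $(0,1)$. Therefore $H^q_c(K^\circ,\SJ)=H_c^{q-m+1}((0,1),\SE)$, which is the assertion.
\end{proof}

\section{Applications I: The Gelfand-Cetlin polarization}

Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ be integers, not all equal. Let $M=\SO_\lambda$ be the coadjoint orbit of Hermitian matrices with spectrum $\lambda$, and let $2m$ be its dimension. It is a projective space precisely when $\lambda_1=\lambda_{n-1}$ or $\lambda_2=\lambda_n$. We normalize the Kirillov-Kostant-Souriau form so that, for an orthogonal projection $P$, the function $\tr(xP)$ generates conjugation by $e^{2\pi itP}$.

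Write $x_k$ for the upper left $k\times k$ block of $x$, and $\lambda^k_1\geq\dots\geq\lambda^k_k$ for its eigenvalues. We call these numbers the \emph{entries of row $k$}. The inequalities
\begin{equation}\label{eq:inter}
\lambda^k_i\geq\lambda^{k-1}_i\geq\lambda^k_{i+1},\qquad\lambda^n_i=\lambda_i,
\end{equation}
define the Gelfand-Cetlin polytope $\Delta$. An entry is \emph{free} if it is not constant on $\Delta$. We use the following facts from \cite{GS}; see also \cite{NNU,CKO}.

\begin{itemize}
\item There are $m$ free entries. They identify $\Delta$ with a polytope in $\R^m$ with non-empty interior $\Delta^\circ$, and they define a singular real polarization $\Phi$ with image $\Delta$.
\item Let $P$ be the spectral projection of $x_k$ for a group of eigenvalues separated from the rest. Their sum $\tr(x_kP)$ is a basic function, and its flow is conjugation by $e^{2\pi itP}$.
\item On $M^{\reg}$ the free entries are simple eigenvalues. They generate a free action of $\R^m/\Z^m$ whose orbits are the fibres, and the holonomy along the trajectory of $\lambda^k_i$ is $e^{2\pi i\lambda^k_i}$.
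\end{itemize}

So the number $N$ of regular Bohr-Sommerfeld fibres is the number of integer points in $\Delta^\circ$. The basic functions $\tr(x_k^j)$ separate the fibres, and thus Lemma \ref{lem:loc}(2) applies.

\begin{theorem}\label{thm:gc}
For the Gelfand-Cetlin polarization of $M=\SO_\lambda$ the following hold.
\begin{enumerate}
\item $\overline H{}^q(M,\SJ)=0$ for $q\neq m$, and restriction to the regular Bohr-Sommerfeld fibres gives an isomorphism $\overline H{}^m(M,\SJ)\cong\C^N$.
\item In each degree, the closure of zero in $H^q(M,\SJ)$ is zero or infinite dimensional.
\item If $M$ is not a projective space and $N\geq1$, then $H^m(M,\SJ)$ is infinite dimensional.
\end{enumerate}
In particular, unless $M$ is a projective space, $\SQ(M)$ is zero or infinite dimensional.
\end{theorem}

\begin{remark}
Every sufficiently large multiple of $\lambda$ has $N\geq1$. When the $\lambda_i$ are distinct, subtracting $k+1-2i$ from $\lambda^k_i$ turns strict integer solutions of \eqref{eq:inter} into arbitrary integer solutions with top row $\lambda-2\rho$, where $2\rho=(n-1,n-3,\dots,1-n)$. So $N$ is the dimension of the representation of highest weight $\lambda-2\rho$, or zero if this weight is not dominant.
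\end{remark}

\subsection{Flat sections along the singular fibres}

Decompose the last basis vector of $\C^k$ as $e=\sum_ce_c$, according to the eigenspaces $E_c$ of $x_k$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\frac{\det(z-x_{k-1})}{\det(z-x_k)}=\sum_c\frac{|e_c|^2}{z-c}.
\end{equation}
We say that $x$ is \emph{generic at level $k$} if all the $e_c$ are non-zero. By \eqref{eq:cramer}, this means that the multiplicity of each eigenvalue of $x_k$ drops by one in $x_{k-1}$. Equivalently, both inequalities in \eqref{eq:inter} are strict whenever $\lambda^k_i>\lambda^k_{i+1}$.

\begin{lemma}\label{lem:generic}
If $x$ is generic at the levels $k+1,\dots,n$, then any inequality \eqref{eq:inter} among the rows $k,\dots,n$ that is an equality at $x$ is an equality on all of $\Delta$. The set $M^{\reg}$ consists of the points that are generic at all levels.
\end{lemma}

\begin{proof}
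We use descending induction on $k$. An equality at $x$ between rows $k$ and $k+1$ comes from a coincidence $\lambda^{k+1}_i=\lambda^{k+1}_{i+1}$. This coincidence holds on all of $\Delta$: either $k+1=n$, or both entries equal $\lambda^{k+2}_{i+1}$ and the inductive hypothesis applies. This proves the first claim, and it shows that points generic at all levels are regular.

Such points exist, as we see by taking each entry to be the average of the two above it. Genericity depends only on which inequalities are strict, so it holds over all of $\Delta^\circ$.
\end{proof}

\begin{lemma}\label{lem:elliptic}
If some eigenvalue $c$ of $x_k$ has the same multiplicity in $x_{k-1}$, then $\SJ_x=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cramer} we have $e_c=0$. So $E_c\subset\C^{k-1}$, and $E_c$ is also the $c$-eigenspace of $x_{k-1}$. On a saturated neighbourhood of $x$, let $f_j$ be the sum of the entries of row $j$ that are close to $c$. The function $f=f_k-f_{k-1}$ generates a circle action. This action fixes $x$, because the two spectral projections agree at $x$.

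Suppose that $f$ is constant near $x$. The free entries are independent on $M^{\reg}$, so none of the entries appearing in $f$ is free. Then $c$ has equal multiplicities in rows $k$ and $k-1$ at nearby regular points, contrary to Lemma \ref{lem:generic}. So the action is non-trivial near $x$, and Lemma \ref{lem:torus} applies.
\end{proof}

\begin{proposition}\label{prop:vanish}
Every local flat section vanishes to infinite order along $M\setminus M^{\reg}$.
\end{proposition}

\begin{proof}
It is enough to show that the points of Lemma \ref{lem:elliptic} are dense in $M\setminus M^{\reg}$, since a flat section vanishes in a neighbourhood of each of them.

Let $x\notin M^{\reg}$, and choose $k$ and $c$ with $e_c=0$. Then $e\in E_c^\perp$. The Hermitian form
\begin{equation}\label{eq:psi}
\psi(v)=\sum_{c'\neq c}\frac{|v_{c'}|^2}{c-c'}
\end{equation}
is non-degenerate on $E_c^\perp$. So there are unit vectors $v\in E_c^\perp$ arbitrarily close to $e$ with $\psi(v)\neq0$. Take $g\in U(k)\subset U(n)$ close to the identity with $gv=e$, and put $x'=gxg^{-1}$. For $x'$, the right hand side of \eqref{eq:cramer} takes the finite non-zero value $\psi(v)$ at $z=c$. Hence $c$ has the same multiplicity in $x'_k$ and $x'_{k-1}$.
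\end{proof}

\begin{remark}
One may define $\SJ$ by asking sections to be parallel along all the fibres, as in \cite{Ha}, or along the Hamiltonian vector fields of the smooth integrals, as in \cite{MPS}. By Proposition \ref{prop:vanish}, both conventions give our sheaf.
\end{remark}

Let $D\geq0$ be the product of the affine functions defining the facets of $\Delta$, regarded as a function on $M$. It is continuous and semialgebraic, it is smooth on $M^{\reg}$, and its zero set is $M\setminus M^{\reg}$.

\begin{lemma}\label{lem:mult}
Let $\varphi$ be a smooth function on $(0,\infty)$. Suppose that $\varphi$ and each of its derivatives are bounded near $0$ by a negative power of the variable. Then multiplication by $\varphi(D)$, extended by zero, is an endomorphism of $\SJ$. Moreover, for every local flat section $s$ we have $\chi(D/\epsilon)s\to0$ in $C^\infty$ as $\epsilon\to0$.
\end{lemma}

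\begin{proof}
We use two forms of the {\L}ojasiewicz inequality for semialgebraic functions \cite[Section 2.6]{BCR}. First, the distance to $M\setminus M^{\reg}$ is bounded by a constant times a positive power of $D$. Second, a continuous semialgebraic function on $M^{\reg}$ is bounded by a constant times a negative power of $D$. The second bound applies to the iterated derivatives of $D$ along the vector fields of the $U(n)$-action.

By Proposition \ref{prop:vanish}, Taylor's formula and the first bound, every derivative of $s$ is $O(D^j)$ on compact sets, for all $j$. By the second bound the same is true of $\varphi(D)s$. Since $D$ is Lipschitz, this section extends smoothly by zero.

On the support of $\chi(D/\epsilon)$ we have $1/\epsilon\leq1/D$. Hence every derivative of $\chi(D/\epsilon)s$ is $O(D)$ there, uniformly in $\epsilon$, and so it is $O(\epsilon)$.
\end{proof}

\subsection{Spindles in coadjoint orbits}

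Suppose that $M$ is not a projective space. Then $n\geq3$. In the pattern of averages used above, $\lambda^3_1-\lambda^3_2$ is a positive combination of the differences $\lambda_i-\lambda_{i+1}$ with $i\leq n-2$. Likewise $\lambda^3_2-\lambda^3_3$ is a positive combination of those with $i\geq2$. So row $3$ is strictly decreasing on $\Delta^\circ$, and the three entries of rows $1$ and $2$ are free.

\begin{proposition}\label{prop:gcspindle}
Let $b\in\Delta^\circ$ have third row $\nu=(\nu_1,c,\nu_3)$. Let $b'\in\Delta$ be obtained from $b$ by replacing the entries of rows $1$ and $2$ by $c$. Then $K=\Phi^{-1}(b')$ is a spindle. It is integral if and only if $b'$ is an integer point.
\end{proposition}

\begin{proof}
Let $U$ be the set of points that are generic at the levels $4,\dots,n$. It is open and saturated. It is connected, because it contains the dense connected set $M^{\reg}$. By Lemma \ref{lem:generic}, the $m-3$ free entries of the rows $3,\dots,n$ are simple eigenvalues on $U$. They generate an action of a torus $T'$. As they are $U(3)$-invariant, this action commutes with $U(3)$ and preserves $x_3$.

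Let $Y\subset U$ be the set where these entries take the same values as at $b$. We claim that
$$Y\longrightarrow\SO_\nu,\qquad x\longmapsto x_3,$$
is a principal $T'$-bundle. The map is $U(3)$-equivariant, so it suffices to look at its fibre through one point $x\in\Phi^{-1}(b)$. That fibre lies in $\Phi^{-1}(b)$, which is a free orbit of $T'\times T^3$, where $T^3$ is generated by rows $1$ and $2$. The group $T^3$ acts freely on the orbit of $x_3$, since $x_3$ is a regular point of $\SO_\nu$. Hence the fibre is a single free $T'$-orbit. In particular $Y$ is a regular level set, and the claim follows.

Let $\mu$ consist of the $m-3$ entries above, minus their values at $b$, together with the diagonal coefficients
$$x_{11}-c=\lambda^1_1-c,\qquad x_{22}-c=\lambda^2_1+\lambda^2_2-\lambda^1_1-c.$$
These functions generate an action of $T=T'\times T^2$, where $T^2$ is the diagonal torus of $U(2)$. The action is free on $M^{\reg}$, hence effective. Put $h=\tr\big((x_2-c)^2\big)$. Then (S1) holds.

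The set $\mu^{-1}(0)$ is the preimage in $Y$ of the matrices in $\SO_\nu$ of the form
$$c\cdot\mathrm{Id}+\begin{pmatrix}0&w&z_1\\ \bar w&0&z_2\\ \bar z_1&\bar z_2&d\end{pmatrix},\qquad d=\nu_1+\nu_3-2c.$$
Comparing characteristic polynomials, such a matrix belongs to $\SO_\nu$ if and only if
\begin{equation}\label{eq:sphere}
|w|^2+|z_1|^2+|z_2|^2=(\nu_1-c)(c-\nu_3),\qquad 2\,\mathrm{Re}(w\bar z_1z_2)=d\,|w|^2.
\end{equation}
Here $h=2|w|^2$. So $K/T'$ is the $3$-sphere $\{w=0\}$, on which $T^2$ rotates $z_1$ and $z_2$. The quotient is an interval, and the stabilizer is trivial or a circle according to whether $z_1z_2\neq0$ or $z_1z_2=0$. This gives (S2).

At a point with $w=0$ and $z_1z_2\neq0$ the two equations \eqref{eq:sphere} have independent differentials. The vector $\dot w=iz_1\bar z_2$, $\dot z=0$ is tangent to their solution set. A curve with this velocity lifts to $Y$ and gives (S3). The last assertion follows from the formula for the holonomy of the free entries.
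\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gc}]
Let $\SN^q\subset H^q(M,\SJ)$ consist of the classes that vanish on all the regular fibres. By Lemma \ref{lem:loc} and Corollary \ref{cor:reg}, it is everything for $q\neq m$. For $q=m$ it is the kernel of a continuous surjection onto $\C^N$. In particular $\SN^q$ is closed.

Let $v\in\SN^q$. For every $\epsilon>0$, the class $(1-\chi(D/\epsilon))v$ vanishes on all the fibres. By Lemma \ref{lem:loc},
\begin{equation}\label{eq:cut}
v=\chi(D/\epsilon)\,v.
\end{equation}
Represent $v$ by a cocycle $\zeta$ of a finite cover. The cocycles $\chi(D/\epsilon)\zeta$ all represent $v$, and they tend to zero by Lemma \ref{lem:mult}. So $\SN^q$ is the closure of zero, which proves (1).

By Lemma \ref{lem:mult}, multiplication by $D$ is an endomorphism of $\SN^q$. Suppose that $Dv=av$ with $a\in\C$. If $a=0$, multiplying by $1/D$ gives $v=0$. If $a\neq0$, take $\epsilon<|a|$ and multiply $(D-a)v=0$ by $\chi(D/\epsilon)/(D-a)$. By \eqref{eq:cut} we get $v=0$ again. Thus this endomorphism has no eigenvector, and (2) follows.

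For (3), apply Proposition \ref{prop:gcspindle} to an integer point $b\in\Delta^\circ$ and use Theorem \ref{thm:spindle}(2). The final statement follows from (3) if $N\geq1$, and from (1) and (2) if $N=0$.
\end{proof}

\section{Applications II: Flags in $\C^3$ and planes in $\C^4$}

For the following orbits the spindles above account for the whole closure of zero.

\begin{corollary}\label{cor:examples}\
\begin{enumerate}
\item Let $n=3$, with $a=\lambda_1-\lambda_2\geq1$ and $b=\lambda_2-\lambda_3\geq1$. Then $H^q(\SO_\lambda,\SJ)=0$ for $q\neq3$, and
$$H^3(\SO_\lambda,\SJ)\cong\C^N\oplus\SE,\qquad N=\tfrac12(a-1)(b-1)(a+b-2).$$
\item Let $\lambda=(a,a,0,0)$ with $a\geq1$. Then $H^q(\SO_\lambda,\SJ)=0$ for $q\neq4$, and
$$H^4(\SO_\lambda,\SJ)\cong\C^N\oplus\SE^{\oplus(a-1)},\qquad N=\tfrac1{12}(a-1)(a-2)^2(a-3).$$
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x$ be a singular point with $\SJ_x\neq0$, and choose $k$ and $c$ with $e_c=0$. By \eqref{eq:cramer} and Lemma \ref{lem:elliptic}, the multiplicity of $c$ is larger in $x_{k-1}$ than in $x_k$, and the form \eqref{eq:psi} vanishes at $e$. So $x_k$ has eigenvalues on both sides of $c$. In both families this forces $k=3$ and $x_2=c\cdot\mathrm{Id}$.

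Hence $x$ lies on one of the spindles of Proposition \ref{prop:gcspindle}. In case (1) there is just one of them, with $c=\lambda_2$, and it is integral. In case (2) there is one for each third row $(a,c,0)$ with $0<c<a$, and $a-1$ of them are integral.

By Corollary \ref{cor:reg} and Theorem \ref{thm:spindle}, only finitely many fibres have non-zero cohomology. By Lemma \ref{lem:loc}, $H^*(\SO_\lambda,\SJ)$ is the direct sum of their contributions. Proposition \ref{prop:vanish} lets us apply Theorem \ref{thm:spindle}(3), so each integral spindle contributes $\SE$ in degree $m$. The values of $N$ are obtained by counting the integer points of $\Delta^\circ$.
\end{proof}

\begin{remark}
Both alternatives in Theorem \ref{thm:gc} occur when $N=0$: the quantization is zero for $\lambda=(1,1,0,0)$ and is $\SE$ for $\lambda=(2,2,0,0)$. Larger orbits have singular fibres more degenerate than spindles. We do not compute their contributions to the closure of zero, nor do we decide which alternative holds for every weight with $N=0$.
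\end{remark}

\section{Applications III: The Jeffrey-Weitsman polarization}

Let $\Sigma$ be a closed oriented surface of genus $g\geq3$. Let $M$ be the moduli space of irreducible flat $SU(2)$-connections on $\Sigma$, with the symplectic form and prequantum line bundle of level $\ell$. Here $m=3g-3$. Choose curves $C_1,\dots,C_m$ that cut $\Sigma$ into pairs of pants. Write the trace of the holonomy around $C_i$ as $2\cos\alpha_i$ with $\alpha_i\in[0,\pi]$, and put $\Phi=(\alpha_1,\dots,\alpha_m)$. We use the following facts from \cite{Go,JW}.

\begin{itemize}
\item A flat connection on a pair of pants is determined up to isomorphism by its three boundary angles. These are subject only to
$$|\alpha-\alpha'|\leq\alpha''\leq\min(\alpha+\alpha',\,2\pi-\alpha-\alpha'),$$
and the connection is irreducible exactly when the inequalities are strict.
\item Let $\Delta^\circ$ be the set where the inequalities are strict for all the pants. Then $\Phi$ is a singular real polarization.
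\item Where $0<\alpha_i<\pi$, a constant multiple of $\alpha_i$ generates the twist action along $C_i$. This circle action changes the gluing along $C_i$ by an element of the centralizer of the holonomy.
\item A regular fibre on which all the numbers $\ell\alpha_i/\pi$ are even integers is Bohr-Sommerfeld.
\end{itemize}

\begin{theorem}\label{thm:jw}
For $g\geq3$, $\ell\geq4$ and any pants decomposition, the space $H^{3g-3}(M,\SJ)$ is infinite dimensional.
\end{theorem}

\begin{remark}
The classes we find are supported near a compact fibre of irreducible connections, and they are detected on that fibre. So the conclusion also holds on the full moduli space, however $\SJ$ is extended over the reducible connections.
\end{remark}

\begin{proof}
By Theorem \ref{thm:spindle} it suffices to exhibit an integral spindle. Number the curves so that $C_m$ lies between two different pairs of pants. Cutting $\Sigma$ along $C_1,\dots,C_{m-1}$ then leaves a four-holed sphere $S$, which contains $C_m$, and $2g-4$ pairs of pants.

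Put $\alpha=2\pi/\ell\in(0,\pi/2]$ and $K=\Phi^{-1}(\alpha,\dots,\alpha,0)$. The connection on a pair of pants with angles $(\alpha,\alpha,\alpha)$ is irreducible. So the corresponding fibre of the full moduli space contains no reducible connection, and $K$ is compact.

Let $U\subset M$ be the set where $0<\alpha_i<\pi$ for all $i<m$. It contains $M^{\reg}$, so it is connected. On $U$ take the functions
$$\mu_i=\alpha_i-\alpha\quad(i<m),\qquad h=2-2\cos\alpha_m.$$
They are basic and satisfy (S1). After a linear change of the $\mu_i$, they generate an effective action of the torus $T$ of twists along $C_1,\dots,C_{m-1}$, divided by its finite kernel.

A point of $\mu^{-1}(0)$ is obtained by gluing a flat connection on $S$, with four boundary angles $\alpha$, to the fixed connections on the other pants. Two such points lie in the same $T$-orbit exactly when their restrictions to $S$ are isomorphic. The stabilizer of a point is the image in $T$ of the automorphism group of the connection on the cut surface. So it is finite if the restriction to $S$ is irreducible. If that restriction is reducible, it has a circle of automorphisms. This circle rotates the gluing along any curve joining $S$ to one of the other pants, and the stabilizer has positive dimension.

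Regard $SU(2)$ as the group of unit quaternions. A connection on $S$ is given by boundary holonomies $A_1,B_1,A_2,B_2$ with $A_1B_1A_2B_2=1$, and the holonomy around $C_m$ is $A_1B_1$. On $K$ we have
$$A_j=B_j^{-1}=\cos\alpha+n_j\sin\alpha,$$
for unit imaginary quaternions $n_1,n_2$. Up to conjugation such a pair is determined by the angle between $n_1$ and $n_2$, which ranges over $[0,\pi]$. It is reducible exactly at the two end points. This proves (S2).

For (S3), choose a unit imaginary quaternion $\xi$ orthogonal to $n_1$ and $n_2$, and put $\xi_1=\xi$, $\xi_2=-\xi$. For small $s$ define $\alpha(s)\in(0,\pi)$ by $\cos\alpha(s)\cos(s/2)=\cos\alpha$. Let $a_j(s)=\cos\alpha(s)+n_j\sin\alpha(s)$ and
$$A_j(s)=e^{s\xi_j/2}\,a_j(s),\qquad B_j(s)=a_j(s)^{-1}\,e^{s\xi_j/2}.$$
These four quaternions have real part $\cos\alpha$, and $A_j(s)B_j(s)=e^{s\xi_j}$. So they define a smooth path of connections on $S$ with fixed boundary conjugacy classes. The gluings can therefore be continued smoothly in $s$. We obtain a curve in $\mu^{-1}(0)$ through any given point of $K^\circ$, along which $h=2-2\cos s$. This proves (S3).

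Finally, the fibre over $(\alpha,\dots,\alpha)$ is regular and Bohr-Sommerfeld, and it lies in $\mu^{-1}(0)$. Hence the spindle $K$ is integral.
\end{proof}

\end{document}
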